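\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cH}{\mathcal{H}}

\title[Norm attainment in the bidual at every radius]{HOLOMORPHIC FUNCTIONS ATTAINING THEIR NORMS IN THE BIDUAL AT EVERY RADIUS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lindenstrauss type theorems, Aron-Berner extension, norm attaining holomorphic mappings, variational principle}
\subjclass[2020]{Primary: 46G20, 47H60. Secondary: 46B20, 46G25}

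\begin{document}

\begin{abstract}
For arbitrary Banach spaces $X$ and $Y$, we prove that a residual set of functions in $\mathcal{A}_u(X;Y)$ have Aron-Berner extensions which attain their suprema on all the balls $sB_{X''}$, $0<s\le 1$, simultaneously. We obtain analogous theorems for polynomials of degree at most $k$, for entire functions of bounded type and for bounded holomorphic functions on the unit ball. The main tool is a variational principle in which a single perturbation serves a whole interval of radii. We also show that the balls centered at the origin cannot be replaced by all balls, even for scalar-valued functions on $c_0\oplus_\infty\ell_2$.
\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps \cite{BP} proved that every bounded linear functional on a Banach space is a limit of norm attaining ones. Lindenstrauss \cite{Lind} found that this fails for operators, and that it can be repaired by passing to the bidual: between any two Banach spaces, the operators with norm attaining bitranspose are dense. Zizler \cite{Z} showed that the first transpose suffices, and a multilinear version of the Lindenstrauss theorem is due to Acosta, Garc\'{\i}a and Maestre \cite{AGM}.

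For polynomials and holomorphic functions, the corresponding problem is stated in terms of the Aron-Berner extension $\ov f$ of a function $f$. Quadratic forms were treated by Aron, Garc\'{\i}a and Maestre \cite{ArGM}, and vector-valued $2$-homogeneous polynomials by Choi, Lee and Song \cite{CLS}. Carando, Lassalle and Mazzitelli \cite{CLM} reached homogeneous polynomials of any degree with values in a dual space, assuming that $X'$ is separable and has the approximation property. Recently, Falc\'o \cite{F} proved the Lindenstrauss theorem for homogeneous polynomials between arbitrary Banach spaces.

Without homogeneity, each radius poses a different problem. Following \cite{AAGM}, put
$$\|f\|_s=\sup\{\|f(x)\|:\ \|x\|\le s\}.$$
Carando and Mazzitelli \cite[Theorems A and B]{CM} proved the Lindenstrauss theorem in $\mathcal P_k(X;Y)$ and $\mathcal A_u(X;Y)$ when $X'$ is separable and has the approximation property, and $Y$ is a dual space or has property $(\beta)$. Under the same hypotheses they obtained a strong version: once $0<s\le1$ is fixed, the functions whose extensions attain the $\|\cdot\|_s$-norm are dense. The approximating function depends on $s$. Dantas and Medina \cite[Section 3]{DM} considered the problem of approximating a polynomial by one which attains its supremum on \emph{all} the spheres of $X$ centered at the origin. They gave a solution in the setting of $C(K)$ spaces with $K$ scattered, and left open whether this can be done in greater generality.

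We show that in the bidual all radii can be handled at once, with no hypothesis on the domain or on the range. The notation is explained in Section~\ref{sec:prelim}. All the function spaces below are complete and metrizable, so their residual subsets are dense.

\medskip
\textbf{Theorem A.} \emph{Let $X$ and $Y$ be real or complex Banach spaces and let $k\in\N$. The polynomials whose Aron-Berner extensions attain the $\|\cdot\|_s$-norm for every $s>0$ form a residual subset of $\mathcal P_k(X;Y)$.}

\medskip
\textbf{Theorem B.} \emph{Let $X$ and $Y$ be complex Banach spaces.}
\begin{enumerate}
\item[(i)] \emph{For $f$ in a residual subset of $\mathcal A_u(X;Y)$, the extension $\ov f$ attains the $\|\cdot\|_s$-norm for every $0<s\le1$.}
\item[(ii)] \emph{For $f$ in a residual subset of $H^\infty(B_X^\circ;Y)$, the extension $\ov f$ attains the $\|\cdot\|_s$-norm for every $0<s<1$, and there is $z\in B_{X''}$ with $\limsup_{r\to1^-}\|\ov f(rz)\|=\|f\|$.}
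\item[(iii)] \emph{For $f$ in a residual subset of $H_b(X;Y)$, the extension $\ov f$ attains the $\|\cdot\|_s$-norm for every $s>0$.}
\end{enumerate}
\medskip

Both statements are contained in Theorem~\ref{thm:main} and Proposition~\ref{prop:boundary}, which also provide a norming functional in $Y'$, as in Zizler's theorem. Theorem A solves the problem of Dantas and Medina for every reflexive space. Part (ii) of Theorem B answers the question on denseness in $H^\infty$ for the supremum norm raised at the end of \cite[Section 3]{CM}. In that question the approximating functions must be allowed to be non-polynomial, since the closure of the polynomials is $\mathcal A_u$.

A residuality theorem for one radius extends to countably many radii, but attainment on a dense set of radii does not imply attainment at any other radius (Proposition~\ref{prop:countable}). Our main tool is a variational principle, Lemma~\ref{lem:var}, which controls the almost norming points for a whole interval of radii by means of one small perturbation. It differs from the parametric variational principles of Georgiev \cite{G} and of Deville and Proch\'azka \cite{DP}, which concern convex functions and let the perturbation vary with the parameter. To pass to the bidual we use the averaging argument of Davie and Gamelin \cite{DG}. The strategy of perturbing by compositions with contractions, so that convex combinations of almost norming points remain almost norming, appears in Falc\'o's work \cite{F}. We use affine contractions in place of his linear ones.

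Section~\ref{sec:counter} is devoted to counterexamples. There we prove that Theorems A and B become false if the center of the ball is allowed to vary, even under the hypotheses of \cite{CM}.

\section{Definitions and preliminary results}\label{sec:prelim}

Let $X$ and $Y$ be nonzero Banach spaces. We write $X'$ for the dual of $X$, $B_X$ for its closed unit ball and $B_X^\circ$ for the open one. The letter $E$ will stand for any of the following spaces, each of which comes with a radius $R$.
\begin{itemize}
\item The Banach space $\mathcal P_k(X;Y)$ of continuous polynomials of degree at most $k$, with the norm $\|\cdot\|_1$. Here $R=\infty$.
\item The Fr\'echet space $H_b(X;Y)$ of entire functions which are bounded on bounded sets, with the norms $\|\cdot\|_s$, $s>0$. Here $R=\infty$.
\item The Banach space $H^\infty(B_X^\circ;Y)$ of bounded holomorphic functions, with the supremum norm $\|\cdot\|$, or its closed subspace $\mathcal A_u(X;Y)$ of uniformly continuous functions, which we regard as defined on $B_X$. Here $R=1$.
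\end{itemize}
The scalars are real or complex in the first case and complex in the others. For $0<c<R$ we have the following standard facts.
\begin{enumerate}
\item[(E1)] The formula $|f|_c=\max_{0\le j\le2}\sup_{\|x\|\le c}\|D^jf(x)\|$ defines a continuous seminorm on $E$. The Taylor series at $0$ of any $f\in E$ converges uniformly on $cB_X$, and $\|f\|_c>0$ if $f\ne0$.
\item[(E2)] Fix $f\in E$. The mappings $x\mapsto Tf(\alpha x+\beta x_0)$, where $\alpha,\beta\ge0$, $\alpha+\beta\le1$, $x_0\in cB_X$ and $T$ ranges over a bounded set of operators on $Y$, form a bounded subset of $E$.
\end{enumerate}

Let $P$ be an $N$-homogeneous polynomial with associated symmetric $N$-linear mapping $\Phi$. Its Aron-Berner extension \cite{AB} is the polynomial $\ov P\colon X''\to Y''$ given by
$$\ov P(z)(y')=\lim_{\alpha_1}\cdots\lim_{\alpha_N}y'\big(\Phi(x_{\alpha_1},\dots,x_{\alpha_N})\big),$$
where $(x_\alpha)$ is any bounded net in $X$ which is $w^*$-convergent to $z$. The extension $\ov f$ of $f\in E$ is obtained by extending each term of the Taylor series. It is defined for $\|z\|<R$ and satisfies $\|\ov f\|_s=\|f\|_s$ (see Lemma~\ref{lem:DG}). If $f\in\mathcal A_u(X;Y)$, then $f$ is a uniform limit of polynomials on $B_X$, so $\ov f$ extends continuously to $B_{X''}$. We say that $\ov f$ \emph{attains the $\|\cdot\|_s$-norm} if $\|\ov f(sz)\|=\|f\|_s$ for some $z\in B_{X''}$.

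Put $\Omega=B_X\times B_{Y'}$. For $f\in E$, $0\le s<R$ and $p=(x,y')\in\Omega$ we define
$$u_f(s,p)=\Rea y'(f(sx)),\qquad\text{so that}\qquad \|f\|_s=\sup_{p\in\Omega}u_f(s,p).$$
Derivatives with respect to $s$ are denoted by $\partial$. On $[0,c]\times\Omega$ the functions $u_f$, $\partial u_f$ and $\partial^2u_f$ are bounded in modulus by $|f|_c$.

\subsection*{Averages and the Aron-Berner extension}
The first lemma is a form of the argument of Davie and Gamelin \cite{DG}.

\begin{lemma}\label{lem:DG}
Let $f\in E$ and $0<r<R$. Let $(x_\alpha)$ be a family in $rB_X$, let $\mathcal U$ be an ultrafilter on its index set and let $z=w^*\text{-}\lim_{\mathcal U}x_\alpha$. Then, for every $y'\in Y'$,
$$\ov f(z)(y')=\lim_{n\to\infty}\ \lim_{\alpha_1,\mathcal U}\cdots\lim_{\alpha_n,\mathcal U}\ y'\Big(f\Big(\frac{x_{\alpha_1}+\dots+x_{\alpha_n}}n\Big)\Big).$$
In particular, $\|\ov f\|_r=\|f\|_r$.
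\end{lemma}

\begin{proof}
If $f$ is an $N$-homogeneous polynomial, the expression under the limits is the mean of the $n^N$ uniformly bounded terms $y'(\Phi(x_{\alpha_{i_1}},\dots,x_{\alpha_{i_N}}))$. By the symmetry of $\Phi$, each term with distinct $i_1,\dots,i_N$ has iterated limit $\ov f(z)(y')$. The number of remaining terms is $O(n^{N-1})$. This proves the formula for polynomials, and Goldstine's theorem gives the equality of norms for them. Both assertions then pass to the sum of the Taylor series, which converges uniformly on $rB_X$.
\end{proof}

For $x_0\in B_X$ and $0\le\theta\le1$, define $\Pi_{x_0,\theta}\colon\Omega\to\Omega$ by
$$\Pi_{x_0,\theta}(x,y')=\big((1-\theta)x+\theta x_0,\ y'\big).$$

\begin{lemma}\label{lem:chain}
Let $S_1\supseteq S_2\supseteq\cdots$ be nonempty subsets of $\Omega$, and let $(x_j)$ be a sequence in $B_X$ such that $\Pi_{x_j,1/l}(S_{j+1})\subseteq S_j$ for all integers $1\le l\le j$. Then there are $z\in B_{X''}$ and $y'\in B_{Y'}$ such that
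$$\Rea\ov f(rz)(y')\ge\inf_{p\in S_j}u_f(r,p)$$
for all $f\in E$, $0<r<R$ and $j\in\N$.
\end{lemma}

\begin{proof}
Pick $p_m=(\xi_m,y_m')\in S_m$ for each $m$. Let $z$ and $y'$ be the weak-star limits of $(x_m)$ and $(y'_m)$ along a free ultrafilter $\mathcal U$ on $\N$. If $\max\{j,n\}\le j_1<\dots<j_n<m$, then
$$\Big(\frac{x_{j_1}+\dots+x_{j_n}}n,\ y_m'\Big)=\Pi_{x_{j_1},1/n}\,\Pi_{x_{j_2},1/(n-1)}\cdots\Pi_{x_{j_n},1}(p_m)\in S_{j_1}\subseteq S_j.$$
Evaluate $u_f(r,\cdot)$ at this point, and take limits along $\mathcal U$ in $m,j_n,\dots,j_1$, in this order. Then let $n\to\infty$ and apply Lemma~\ref{lem:DG}.
\end{proof}

\subsection*{Almost norming pairs with a given slope}
For $f\in E$, $0<s<R$, $t\in\R$ and $\delta>0$, put
$$A_f(s,t,\delta)=\big\{p\in\Omega:\ u_f(s,p)>\|f\|_s-\delta,\ \ |\partial u_f(s,p)-t|<\delta\big\}.$$
For $c<R$, the function $r\mapsto\|f\|_r+|f|_c\,r^2/2$ is a supremum of convex functions on $[0,c]$. Hence $r\mapsto\|f\|_r$ has a finite left derivative $t_f(s)$ at every $s\in(0,R)$. We abbreviate
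$$A_f(s,\delta)=A_f(s,t_f(s),\delta).$$
Membership in these sets can be tested at a slightly smaller radius.

\begin{lemma}\label{lem:slope}
Let $f\in E$, $0<s<R$ and $\eta>0$. There is $\gamma\in(0,s)$ such that $p\in A_f(s,\eta)$ whenever $p\in\Omega$ satisfies
\begin{equation}\label{eq:test}
u_f(s-h,p)\ge\|f\|_s-h\,t_f(s)-\gamma h\qquad\text{for some }0<h\le\gamma.
\end{equation}
In particular, $A_f(s,\eta)$ is not empty.
\end{lemma}

\begin{proof}
Write $M=\|f\|_s$, $t=t_f(s)$, $\kappa=|f|_s$ and $u=u_f(\cdot,p)$. Since $\|f\|_{s-h}=M-ht+o(h)$, we can fix $h_0\in(0,s)$ with
$$\|f\|_{s-h_0}+\kappa h_0^2/2\le M-h_0t+\eta h_0/2.$$
Assume \eqref{eq:test}. From $u(s)\ge u(s-h)-\kappa h$ and $u(s-h)\le M-h\,\partial u(s)+\kappa h^2/2$ we get
$$M-u(s)\le(\kappa+|t|+\gamma)\gamma\qquad\text{and}\qquad\partial u(s)\le t+\gamma+\kappa\gamma/2.$$
From $u(s)-h_0\,\partial u(s)\le\|f\|_{s-h_0}+\kappa h_0^2/2$ we get
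$$\partial u(s)\ge t-\eta/2-(M-u(s))/h_0.$$
These three inequalities give $p\in A_f(s,\eta)$ if $\gamma$ is small enough, independently of $p$ and $h$. Finally, for small $h$ the right-hand side of \eqref{eq:test} is less than $\|f\|_{s-h}$, so some $p$ satisfies \eqref{eq:test}.
\end{proof}

\section{A variational principle and the Lindenstrauss type theorems}\label{sec:main}

We now prove Theorems A and B. Fix $0<a<b<c<R$, and put $I=[a,b]$ and $J=[0,c]$. Our perturbations will be built from the following objects.

\begin{definition}
A \emph{kernel} is a function $K\colon(J\times\Omega)\times(J\times\Omega)\to\R$ with the following properties.
\begin{enumerate}
\item[$i)$] $K(r,p;s,q)=K(s,q;r,p)$.
\item[$ii)$] The function $(r,s)\mapsto K(r,p;s,q)$ is of class $C^2$. It is bounded, together with its partial derivatives of orders one and two, uniformly in $p$ and $q$.
\item[$iii)$] There is a bounded family $(\psi_{s,q})$ in $E$ such that $K(r,p;s,q)=u_{\psi_{s,q}}(r,p)$.
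\end{enumerate}
\end{definition}

For $\sP,\sQ\in J\times\Omega$ we set
$$D_K(\sP,\sQ)=K(\sP;\sP)-2K(\sP;\sQ)+K(\sQ;\sQ),$$
and we write $D_K(s;p,q)$ when $\sP=(s,p)$ and $\sQ=(s,q)$. Kernels need not be positive definite, so $D_K$ may take negative values.

\begin{lemma}\label{lem:var}
Let $K$ be a kernel, let $U\subseteq E$ be a nonempty open set and let $\eta>0$. There are $g\in U$, a finite set $F\subseteq\Omega$ and $\delta>0$ with the following property. For all $s\in I$ and $t\in\R$ such that $A_g(s,t,\delta)\ne\emptyset$, there is $q\in F\cap A_g(s,t,\eta)$ such that
$$D_K(s;p,q)\le\eta\qquad\text{for every }p\in A_g(s,t,\delta).$$
\end{lemma}

In the proof we attach an element of $\Omega$ to each node of a grid of mesh $c/n$, and we choose all these elements together by almost maximizing one functional. A pair $p$ violating the conclusion would increase this functional by an amount of order $1/n$, while the error due to the grid is only of order $1/n^2$. To keep this quadratic error at the corners of $s\mapsto\|g\|_s$, we regularize in the radius as in Moreau's envelope \cite{Mo}.

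\begin{proof}
Fix $f\in U$. Let $\kappa\ge\max\{1,|f|_c\}$ be a bound for the moduli of $K$ and of its partial derivatives of orders one and two. Choose $L\ge6\kappa$ with $3\kappa/L\le\min\{a,c-b\}$. The parameters $0<\eps\le1$ and $n\in\N$ will be chosen at the end. The letter $C$ denotes constants which depend only on $\kappa$, $L$ and $c$.

\emph{The perturbation.} Put $\tau_i=ci/n$ for $1\le i\le n$. For $\mathbf r\in J^n$ and $\mathbf p\in\Omega^n$ define
$$\cH(\mathbf r,\mathbf p)=\sum_{i=1}^n\Big(u_f(r_i,p_i)+\frac L2(r_i-\tau_i)^2\Big)+\frac\eps{2n}\sum_{i,j=1}^nK(r_i,p_i;r_j,p_j).$$
The second derivative of $\cH(\cdot,\mathbf p)$ in a direction $\xi\in\R^n$ is at least
$$(L-\kappa)\sum_i\xi_i^2-\frac{\eps\kappa}{2n}\sum_{i,j}(|\xi_i|+|\xi_j|)^2\ge(L-3\kappa)\sum_i\xi_i^2\ge2\sum_i\xi_i^2.$$
The function $\cH_*(\mathbf p)=\min_{\mathbf r\in J^n}\cH(\mathbf r,\mathbf p)$ is bounded. Choose $\mathbf q\in\Omega^n$ with $\cH_*(\mathbf q)>\sup\cH_*-n^{-2}$, and let $\mathbf s\in J^n$ minimize $\cH(\cdot,\mathbf q)$. The bound on the second derivative gives
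\begin{equation}\label{eq:convex}
\cH(\mathbf r,\mathbf q)\ge\cH(\mathbf s,\mathbf q)+\sum_j(r_j-s_j)^2\qquad(\mathbf r\in J^n).
\end{equation}
Write $\sQ_j=(s_j,q_j)$ and set
$$g=f+\frac\eps n\sum_{j=1}^n\psi_{s_j,q_j},\qquad F=\{q_1,\dots,q_n\},\qquad\delta=n^{-2}.$$
The convex hull of the family $(\psi_{s,q})$ is bounded, so $g\in U$ if $\eps$ is small, whatever the value of $n$. On $J\times\Omega$ we have $u_g=u_f+\frac\eps n\sum_jK(\,\cdot\,;\sQ_j)$, so $|\partial u_g|$ and $|\partial^2u_g|$ are at most $2\kappa$ there. Define
$$\phi_i(r,p)=u_g(r,p)+\frac L2(r-\tau_i)^2.$$
Then $4\le\partial^2\phi_i\le L+2\kappa$. By the symmetry of $K$, the number $\partial\phi_i(s_i,q_i)$ equals the $i$-th partial derivative of $\cH(\cdot,\mathbf q)$ at $\mathbf s$. Hence $s_i$ minimizes the convex function $\phi_i(\cdot,q_i)$ on $J$, and
\begin{equation}\label{eq:qi}
\phi_i(r,q_i)\ge\phi_i(\sQ_i)+(r-s_i)^2\qquad(r\in J).
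\end{equation}

\emph{An exchange inequality.} We claim that for each $i$ and each $p\in\Omega$ there is $\sigma\in J$ such that $\sP=(\sigma,p)$ satisfies
\begin{equation}\label{eq:exchange}
\phi_i(\sP)-\phi_i(\sQ_i)+\frac\eps{2n}D_K(\sP,\sQ_i)\le\frac1{n^2}+\frac{\eps^2\kappa^2}n.
\end{equation}
Let $\mathbf q'$ be obtained from $\mathbf q$ by replacing $q_i$ with $p$. Let $\mathbf s'$ minimize $\cH(\cdot,\mathbf q')$, and put $\sigma=s_i'$. Let $\mathbf s''$ be obtained from $\mathbf s'$ by replacing $s_i'$ with $s_i$, and put $\Sigma=\sum_{j\ne i}(s_j'-s_j)^2$. The choice of $\mathbf q$ and \eqref{eq:convex} give
\begin{equation}\label{eq:difference}
\cH(\mathbf s',\mathbf q')-\cH(\mathbf s'',\mathbf q)\le n^{-2}-\Sigma.
\end{equation}
The left-hand side of \eqref{eq:difference} equals
\begin{multline*}
u_f(\sP)-u_f(\sQ_i)+\frac L2\big((\sigma-\tau_i)^2-(s_i-\tau_i)^2\big)+\frac\eps{2n}\big(K(\sP;\sP)-K(\sQ_i;\sQ_i)\big)\\
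+\frac\eps n\sum_{j\ne i}\big(K(\sP;s_j',q_j)-K(\sQ_i;s_j',q_j)\big).
\end{multline*}
Replace $s_j'$ by $s_j$ in the last sum. This changes the expression by at most
$$\frac{2\eps\kappa}n\sum_{j\ne i}|s_j'-s_j|\le\Sigma+\frac{\eps^2\kappa^2}n.$$
After the replacement, the second line of the expression is
$$(u_g-u_f)(\sP)-(u_g-u_f)(\sQ_i)-\frac\eps n\big(K(\sP;\sQ_i)-K(\sQ_i;\sQ_i)\big),$$
so the whole expression becomes the left-hand side of \eqref{eq:exchange}. The claim now follows from \eqref{eq:difference}.

\emph{The choice of $q$.} Let $s\in I$ and $t\in\R$ be such that $A_g(s,t,\delta)\ne\emptyset$. Then $|t|\le2\kappa+1\le3\kappa$, so $\tau=s+t/L$ belongs to $J$. Choose $i$ with $|\tau-\tau_i|\le c/n$, and let $q=q_i$. For every $p\in\Omega$ we have
\begin{equation}\label{eq:derivative}
\partial\phi_i(s,p)=\partial u_g(s,p)-t+L(\tau-\tau_i).
\end{equation}
Now take any $p\in A_g(s,t,\delta)$, and let $\sP=(\sigma,p)$ be as in \eqref{eq:exchange}. By \eqref{eq:derivative} we have $|\partial\phi_i(s,p)|\le C/n$. Since $\partial^2\phi_i\ge4$,
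$$\phi_i(\sP)\ge\phi_i(s,p)-\frac Cn|\sigma-s|+2(\sigma-s)^2\ge\phi_i(s,p)+(\sigma-s)^2-\frac{C^2}{4n^2}.$$
Moreover,
$$\phi_i(s,p)-\phi_i(s,q)=u_g(s,p)-u_g(s,q)\ge\|g\|_s-u_g(s,q)-n^{-2}.$$
Inserting these two estimates and \eqref{eq:qi}, with $r=s$, in \eqref{eq:exchange}, we obtain
\begin{equation}\label{eq:key}
(\sigma-s)^2+(s_i-s)^2+\big(\|g\|_s-u_g(s,q)\big)+\frac\eps{2n}D_K(\sP,\sQ_i)\le C\Big(\frac1{n^2}+\frac{\eps^2}n\Big).
\end{equation}
The first three terms are nonnegative and $|D_K|\le4\kappa$, so each of the three is at most $C/n$. In particular, $s_i$ is an interior point of $J$ if $n$ is large, uniformly in $s\in I$. Then $\partial\phi_i(s_i,q)=0$, whence $|\partial\phi_i(s,q)|\le C/\sqrt n$. In view of \eqref{eq:derivative}, we have shown that
$$\|g\|_s-u_g(s,q)\le\frac Cn\qquad\text{and}\qquad|\partial u_g(s,q)-t|\le\frac C{\sqrt n}.$$
Since $\sigma$ and $s_i$ are within $C/\sqrt n$ of $s$, inequality \eqref{eq:key} also gives
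$$D_K(s;p,q)\le D_K(\sP,\sQ_i)+\frac C{\sqrt n}\le C\Big(\eps+\frac1{n\eps}+\frac1{\sqrt n}\Big).$$
None of the constants depends on $s$, $t$ or $p$. It remains to choose first $\eps$ small and then $n$ large.
\end{proof}

Next we let the kernel depend on the function.

\begin{proposition}\label{prop:generic}
Let $(K_f)_{f\in E}$ be a family of kernels such that $f\mapsto K_f$ is continuous for the supremum norm on $(J\times\Omega)^2$.
\begin{enumerate}
\item[\rm(i)] Given $\eta>0$ and a nonempty open set $U\subseteq E$, there are a nonempty open set $W\subseteq U$, a finite set $F\subseteq\Omega$ and $\delta>0$ such that, for all $f\in W$ and $s\in I$, some $q\in F\cap A_f(s,\eta)$ satisfies
\begin{equation}\label{eq:generic}
D_{K_f}(s;p,q)\le\eta\qquad\text{for every }p\in A_f(s,\delta).
\end{equation}
\item[\rm(ii)] For all $f$ in a residual subset of $E$, all $s\in I$ and all $\eta>0$, there are $q\in A_f(s,\eta)$ and $\delta>0$ satisfying \eqref{eq:generic}.
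\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Take $f_0\in U$, and shrink $U$ so that $|K_f-K_{f_0}|\le\eta/8$ for $f\in U$. Lemma~\ref{lem:var}, applied to $K_{f_0}$, $U$ and $\eta/2$, provides $g$, $F$ and $\delta_0$, and we may assume $\delta_0\le\eta$. Put $\delta=\delta_0/2$ and $W=\{f\in U:|f-g|_c<\delta_0/4\}$. For $f\in W$, $s\in I$ and $t=t_f(s)$ we have
$$A_f(s,\delta)\subseteq A_g(s,t,\delta_0)\qquad\text{and}\qquad A_g(s,t,\eta/2)\subseteq A_f(s,\eta).$$
The set $A_f(s,\delta)$ is nonempty by Lemma~\ref{lem:slope}, and $|D_{K_f}-D_{K_{f_0}}|\le\eta/2$. So the pair $q$ given by Lemma~\ref{lem:var} for $s$ and $t$ satisfies \eqref{eq:generic}.

$(ii)$ For each $m\in\N$, the union of the sets $W$ obtained in $(i)$ with $\eta=1/m$ is open and dense. Take the intersection over $m$.
\end{proof}

The following lemma is needed to deal with an arbitrary range. From now on we describe a kernel by its value at $(s_1,p_1;s_2,p_2)$, where $p_1=(x_1,y_1')$ and $p_2=(x_2,y_2')$.

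\begin{lemma}\label{lem:vector}
For every nonempty open set $U\subseteq E$ there are a nonempty open set $W\subseteq U$, a countable set $V\subseteq Y$ and a residual set $\mathcal R\subseteq E$ with the following property. Given $f\in W\cap\mathcal R$, $s\in I$ and $\beta>0$, there are $w\in V$ and $\delta>0$ such that
$$|y'(w)-1|\le\beta\qquad\text{for every }(x,y')\in A_f(s,\delta).$$
\end{lemma}

\begin{proof}
Take a nonzero $f_0\in U$ and put $m=\|f_0\|_a/2>0$. Shrink $U$ so that $\|f-f_0\|_c<m/8$ for $f\in U$. Then $\|f\|_s\ge m$ for $f\in U$ and $s\in I$. Consider
$$K_f=\Rea\big[y_1'(f(s_2x_2))\,y_2'(f(s_1x_1))\big].$$
By (E1) and (E2) this is a kernel which depends continuously on $f$. The associated functions $\psi_{s_2,p_2}(x)=y_2'(f(x))f(s_2x_2)$ are the analogues of the rank-one perturbations of \cite{Lind}. Apply Proposition~\ref{prop:generic}(i) with $\eta=\min\{m/16,m^2/2\}$ to obtain $W$, $F$ and $\delta_0$. Let $V$ be the set of all vectors $\lambda f_0(rx)$, where $x$ is the first coordinate of an element of $F$, $r\in J\cap\Q$, and $\lambda$ is a scalar with rational real and imaginary parts.

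Fix $f\in W$ and $s\in I$, and write $M=\|f\|_s$. Let $q=(x_2,y_2')\in F\cap A_f(s,\eta)$ be the corresponding pair. If $|\zeta|\le M$ and $\Rea\zeta>M-\eta$, then
$$\Rea(\zeta^2)=2(\Rea\zeta)^2-|\zeta|^2\ge M^2-4M\eta.$$
Hence, for $p=(x_1,y_1')\in A_f(s,\min\{\delta_0,\eta\})$, inequality \eqref{eq:generic} yields
$$2M\,|y_1'(f(sx_2))|\ge2K_f(s,p;s,q)\ge2M^2-8M\eta-\eta\ge M^2.$$
Choose $r\in J\cap\Q$ so close to $s$ that $w_0=f_0(rx_2)\in V$ is within $m/4$ of $f(sx_2)$. Then $|y_1'(w_0)|\ge m/4$ for all these $p$.

For each $w\in V$ consider now the kernel $K^w=\Rea\big[y_1'(w)\ov{y_2'(w)}\big]$, where the bar denotes complex conjugation. It does not depend on $f$, its associated functions are constant, and $D_{K^w}(s;p_1,p_2)=|y_1'(w)-y_2'(w)|^2$. Let $\mathcal R$ be the intersection over $w\in V$ of the residual sets given by Proposition~\ref{prop:generic}(ii). If the function $f$ above belongs to $\mathcal R$, the diameters of the nested nonempty sets
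$$\{y'(w_0):\ (x,y')\in A_f(s,\delta)\}$$
tend to $0$ with $\delta$. Their closures therefore shrink to a scalar $\alpha$, and $|\alpha|\ge m/4$. It suffices to take $w=\lambda w_0\in V$ with $|\lambda\alpha-1|<\beta$, and then $\delta$ small.
\end{proof}

We can now treat all the radii $s<R$.

\begin{theorem}\label{thm:main}
Every $f$ in a residual subset of $E$ has the following property: for each $0<s<R$ there are $z\in B_{X''}$ and $y'\in B_{Y'}$ such that
$$\ov f(sz)(y')=\|f\|_s.$$
\end{theorem}

\begin{proof}
The interval $(0,R)$ is a countable union of compact intervals. So it is enough to prove that the set $\mathcal G$ of functions which have the property for all $s\in I$ is residual. For this, it suffices to find in each nonempty open set $U$ a nonempty open set $W$ such that $W\setminus\mathcal G$ is meager. Indeed, a maximal disjoint family of such sets $W$ has dense union, and a union of nowhere dense sets, one from each member of the family, is nowhere dense.

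Given $U$, take $W$, $V$ and $\mathcal R$ from Lemma~\ref{lem:vector}. For $N\in\N$ let $\Theta_N=\{1/l,\ 1-1/l:\ 1\le l\le N\}$. For $w\in V$, $N\in\N$ and $\rho\in(0,1)\cap\Q$ define
$$K_f^{w,N,\rho}=\sum_{\theta\in\Theta_N}\Rea\Big[\big(y_2'(w)\,y_1'+y_1'(w)\,y_2'\big)\Big(f\big(\rho(1-\theta)s_1x_1+\rho\theta s_2x_2\big)\Big)\Big].$$
This function is symmetric, because $\Theta_N=1-\Theta_N$. It is represented by
$$\psi_{s_2,p_2}(x)=\sum_{\theta\in\Theta_N}Tf\big(\rho(1-\theta)x+\rho\theta s_2x_2\big),\qquad\text{where }Ty=y_2'(w)y+y_2'(y)w.$$
By (E1) and (E2) it is a kernel, and it depends continuously on $f$. Let $\mathcal R'$ be the intersection of the countably many residual sets which Proposition~\ref{prop:generic}(ii) assigns to these families. We will show that $W\cap\mathcal R\cap\mathcal R'\subseteq\mathcal G$. Fix $f$ in this set and $s\in I$, and write $M=\|f\|_s$ and $t=t_f(s)$.

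\medskip
\emph{Claim. Given $\eta>0$ and $N\in\N$, there are $x_0\in B_X$ and $\delta>0$ such that $\Pi_{x_0,\theta}(A_f(s,\delta))\subseteq A_f(s,\eta)$ for all $\theta\in\Theta_N$.}
\medskip

Let $\gamma$ be the number given by Lemma~\ref{lem:slope} for $\eta$, and let $\nu$ be the cardinality of $\Theta_N$. The quantity
$$e(h)=\big|\,\|f\|_{s-h}-M+ht\,\big|+|f|_s\,h^2/2$$
is $o(h)$ as $h\to0^+$. Choose $\rho\in(0,1)\cap\Q$ so that $h=(1-\rho)s$ satisfies $h\le\gamma$ and $(2\nu+1)e(h)\le\gamma h/2$. Put $C_0=2\nu(1+s)+4\nu M+1$, and choose $\beta>0$ with $C_0\beta\le\gamma h/2$.

By Lemma~\ref{lem:vector} there are $w\in V$ and $0<\delta_0\le\beta$ such that $|y'(w)-1|\le\beta$ on $A_f(s,\delta_0)$. Write $K=K_f^{w,N,\rho}$. Since $f\in\mathcal R'$, there are $q=(x_0,y_0')\in A_f(s,\delta_0)$ and $0<\delta\le\delta_0$ such that
\begin{equation}\label{eq:small}
D_K(s;p,q)\le\beta\qquad\text{for every }p\in A_f(s,\delta).
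\end{equation}

For $p\in\Omega$ put $\Delta(p)=\|f\|_{s-h}-u_f(s-h,p)\ge0$. If $p\in A_f(s,\delta_0)$, Taylor's formula gives $u_f(s-h,p)\ge M-\beta-h(t+\beta)-|f|_sh^2/2$, and so
\begin{equation}\label{eq:Delta}
\Delta(p)\le e(h)+(1+s)\beta.
\end{equation}
If $p_1,p_2\in A_f(s,\delta_0)$ and $m_\theta=(1-\theta)x_1+\theta x_2$, then the choice of $w$ and the equality $\rho s=s-h$ give
$$\Big|K(s,p_1;s,p_2)-2\nu\|f\|_{s-h}+\sum_{\theta\in\Theta_N}\big(\Delta(m_\theta,y_1')+\Delta(m_\theta,y_2')\big)\Big|\le2\nu M\beta.$$
Apply this to the three terms of $D_K(s;p,q)$, where $p\in A_f(s,\delta)$. Since $\Delta\ge0$, we obtain for each $\theta\in\Theta_N$
$$D_K(s;p,q)\ge2\Delta(\Pi_{x_0,\theta}(p))-2\nu\big(\Delta(p)+\Delta(q)\big)-8\nu M\beta.$$
By \eqref{eq:small} and \eqref{eq:Delta}, it follows that $\Delta(\Pi_{x_0,\theta}(p))\le2\nu e(h)+C_0\beta$. Therefore
$$u_f\big(s-h,\Pi_{x_0,\theta}(p)\big)\ge M-ht-(2\nu+1)e(h)-C_0\beta\ge M-ht-\gamma h.$$
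Lemma~\ref{lem:slope} shows that $\Pi_{x_0,\theta}(p)\in A_f(s,\eta)$, which proves the claim.

Start with $\delta_1=1$ and apply the claim successively with $\eta=\delta_j$ and $N=j$. We obtain points $x_j\in B_X$ and numbers $0<\delta_{j+1}\le\delta_j/2$ such that the sets $S_j=A_f(s,\delta_j)$ satisfy the hypotheses of Lemma~\ref{lem:chain}. That lemma provides $z$ and $y'$ with $\Rea\ov f(sz)(y')\ge M-\delta_j$ for all $j$. Since $|\ov f(sz)(y')|\le M$, we conclude that $\ov f(sz)(y')=M$.
\end{proof}

\subsection*{The boundary of the ball}
Theorem~\ref{thm:main} contains Theorem A and part (iii) of Theorem B. For parts (i) and (ii) we still have to consider $s=1$. Only one radius is involved, and an affine variant of the perturbation in \cite{F} is enough. We add a dilation to it in order to dispense with continuity up to the boundary.

\begin{proposition}\label{prop:boundary}
Let $E$ be $H^\infty(B_X^\circ;Y)$ or $\mathcal A_u(X;Y)$. For every $f$ in a residual subset of $E$ there are $z\in B_{X''}$, $y'\in B_{Y'}$ and numbers $0<\rho_j<1$ such that $\rho_j\to1$ and $\ov f(\rho_jz)(y')\to\|f\|$. If $E=\mathcal A_u(X;Y)$, then $\ov f(z)(y')=\|f\|$.
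\end{proposition}

\begin{proof}
Put $S_f(\delta)=\{(x,y')\in B_X^\circ\times B_{Y'}:\Rea y'(f(x))>\|f\|-\delta\}$. These sets are nonempty, and
\begin{equation}\label{eq:stable}
S_f(\delta)\subseteq S_g(\delta+2\|f-g\|)\qquad(f,g\in E).
\end{equation}
Given $N\in\N$, $x_0\in B_X^\circ$ and $\rho\in(1-1/N,1)$, consider the self-maps of $B_X^\circ$
$$\varphi_0(x)=\rho x,\qquad\varphi_l(x)=(1-1/l)x+x_0/l\quad(1\le l\le N).$$
Let $O_N$ be the set of those $f\in E$ for which there are such $x_0$ and $\rho$, and some $\delta>0$, with
$$(\varphi_l(x),y')\in S_f(1/N)\qquad\text{for all }(x,y')\in S_f(\delta)\text{ and }0\le l\le N.$$

Let us check that $O_N$ has dense interior. Take $f\in E$ and $0<\eps\le1/(N+1)$. Choose $(x_0,y_0')\in S_f(\eps^2)$, and then $\rho\in(1-1/N,1)$ with $(\rho x_0,y_0')\in S_f(\eps^2)$. Set
$$g=f+\eps\sum_{l=0}^Nf\circ\varphi_l\in E.$$
Evaluation at $(x_0,y_0')$ shows that $\|g\|\ge(1+(N+1)\eps)\|f\|-2\eps^2$. Hence every $(x,y')\in S_g(\eps^2)$ satisfies
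$$\big(\|f\|-\Rea y'(f(x))\big)+\eps\sum_{l=0}^N\big(\|f\|-\Rea y'(f(\varphi_l(x)))\big)<3\eps^2.$$
All the terms are nonnegative, so $(\varphi_l(x),y')\in S_f(3\eps)$ for each $l$. Suppose now that $\|g_1-g\|<\eps^2/4$. Then $\|g_1-f\|\le(N+1)\eps\|f\|+\eps^2$. By \eqref{eq:stable} we have $S_{g_1}(\eps^2/2)\subseteq S_g(\eps^2)$ and, if $\eps$ is small, $S_f(3\eps)\subseteq S_{g_1}(1/N)$. Thus $O_N$ contains a ball around $g$, and $g$ is as close to $f$ as we wish.

Let $f$ belong to the residual set $\bigcap_NO_N$. Choose integers $N_1<N_2<\cdots$ recursively, so that the data $x_j,\rho_j,\delta_j$ which show that $f\in O_{N_j}$ satisfy $1/N_{j+1}\le\delta_j$. Then $\rho_j\to1$, and the sets $S_j=S_f(1/N_j)$ satisfy the hypotheses of Lemma~\ref{lem:chain}. Moreover, $u_f(\rho_j,\cdot)>\|f\|-1/N_j$ on $S_{j+1}$. The lemma gives $z$ and $y'$ with $\Rea\ov f(\rho_jz)(y')\ge\|f\|-1/N_j$ for all $j$. Since $|\ov f(\rho_jz)(y')|\le\|f\|$, the first assertion follows. The second one follows by continuity.
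\end{proof}

This completes the proof of Theorem B. We do not know whether the upper limit in its part (ii) can be replaced by a limit.

In the complex case, the point $z$ in Theorem~\ref{thm:main} can be taken of norm one. Indeed, if $\|z\|<1$, then $\ov f(\cdot)(y')$ is constant by the maximum modulus principle. This is used in the following corollary, whose last part concerns weighted norms like those of \cite{DM}.

\begin{corollary}
Let $X$ and $Y$ be complex Banach spaces.
\begin{enumerate}
\item[\rm(i)] Every function in $\mathcal A_u(X;Y)$ is a uniform limit on $B_X$ of polynomials whose Aron-Berner extensions attain the $\|\cdot\|_s$-norm for every $s>0$.
\item[\rm(ii)] If $X$ is reflexive, the functions which attain their suprema on every sphere $\{x\in X:\|x\|=s\}$, $0<s<R$, form a residual subset of $E$.
\item[\rm(iii)] For all $f$ in a residual subset of $H^\infty(B_X^\circ;Y)$, or of $\mathcal A_u(X;Y)$, the following holds. For every continuous $v\colon[0,1]\to[0,\infty)$ with $v(1)=0$, there is $z\in B_{X''}^\circ$ such that
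$$v(\|z\|)\,\|\ov f(z)\|=\sup_{x\in B_X^\circ}v(\|x\|)\,\|f(x)\|.$$
\end{enumerate}
\end{corollary}

\begin{proof}
Part $(i)$ follows from Theorem A and the denseness of the polynomials in $\mathcal A_u(X;Y)$. Part $(ii)$ follows from Theorem~\ref{thm:main} and the comment above. In $(iii)$, the maximum modulus principle shows that the supremum equals $\sup_{0\le s<1}v(s)\|f\|_s$. The function $v(s)\|f\|_s$ is continuous and tends to $0$ as $s\to1$, so it has a maximum at some $s\in[0,1)$. If $s=0$ take $z=0$. Otherwise use Theorem~\ref{thm:main} at the radius $s$.
\end{proof}

\section{Counterexamples to stronger statements}\label{sec:counter}

The bidual cannot be removed from Theorems A and B, even for one radius, by the examples on preduals of Lorentz sequence spaces in \cite{AAGM} and \cite[Section 4]{CM}. Here we give two examples of a different kind. Both are scalar-valued and work over either field.

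\subsection*{Countably many radii}
The first example shows that Theorem~\ref{thm:main} cannot be reduced to a dense set of radii by continuity. It is a diagonal polynomial of the type used in \cite[Section 2]{DM}.

\begin{proposition}\label{prop:countable}
Let $\{d_n:n\in\N\}$ be a dense subset of $(0,1]$, and define $P\in\mathcal P_3(\ell_2)$ by
$$P(\xi)=\sum_{n=1}^\infty\big((1-d_n^2)\xi_n^2+2d_n\xi_n^3\big).$$
For $0<s\le1$, the polynomial $P$ attains the $\|\cdot\|_s$-norm if and only if $s=d_n$ for some $n$.
\end{proposition}

\begin{proof}
For $\|\xi\|\le s$ we have $|P(\xi)|\le\sum_n|\xi_n|^2\big(1+s^2-(s-d_n)^2\big)$, with equality when $\xi$ is $s$ times a vector of the canonical basis. By denseness, $\|P\|_s=s^2(1+s^2)$. The same inequality shows that this value is attained exactly when $s-d_n=0$ for some $n$.
\end{proof}

\subsection*{Balls with arbitrary centers}
After Theorems A and B one might hope for a dense set of functions whose extensions attain their suprema on every ball. This fails on a space whose dual, $\ell_1\oplus_1\ell_2$, has a basis.

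\begin{proposition}\label{prop:centers}
Let $X=c_0\oplus_\infty\ell_2$, and let $E$ be one of the scalar-valued spaces $\mathcal P_k(X)$ with $k\ge4$, $H_b(X)$, $\mathcal A_u(X)$ or $H^\infty(B_X^\circ)$. Put $r=1/300$. There is a nonempty open set $U\subseteq E$ such that, for every $g\in U$, there is $x_0\in rB_X$ for which $|\ov g|$ does not attain its supremum on $x_0+rB_{X''}$.
\end{proposition}

\begin{proof}
Define
$$P(\alpha,\xi)=\sum_{n=1}^\infty(1+\alpha_n)\xi_n^3\qquad(\alpha\in c_0,\ \xi\in\ell_2),$$
and let $U=\{g\in E:|g-P|_{1/2}<r^4/8\}$. Fix $g\in U$. We look for a center $x_0=(\alpha,0)$ with $\alpha$ in the set $\mathcal B$ of real sequences in $rB_{c_0}$. Put
$$Z_n=\{\xi\in rB_{\ell_2}:|\xi_n|\ge(1-4r)r\},\qquad m_n(\alpha)=r^{-3}\sup_{\beta\in rB_{c_0},\ \xi\in Z_n}|g(\alpha+\beta,\xi)|,$$
and write $m_n(\alpha)=1+r+\alpha_n+\omega_n(\alpha)$.

We first show that $|\omega_n|\le r/8$ on $\mathcal B$. Let $\beta\in rB_{c_0}$ and $\xi\in Z_n$. Then $\sum_{j\ne n}|\xi_j|^2\le8r^3$, so $|\xi_j|\le r/2$ for $j\ne n$. It follows that $|1+\alpha_j+\beta_j|\,|\xi_j|\le(1+r+\alpha_n)r$ for all $j$. Hence $|P(\alpha+\beta,\xi)|\le(1+r+\alpha_n)r^3$, with equality for $\beta=\xi=re_n$, where $e_n$ is the $n$-th canonical vector. The bound on $\omega_n$ now follows from $g\in U$.

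Next we show that $\omega_n$ is $\frac14$-Lipschitz on $\mathcal B$. Fix $\beta\in rB_{c_0}$ and $\xi\in Z_n$. Put $G(\alpha)=r^{-3}g(\alpha+\beta,\xi)$ and $\zeta=(\xi_n/|\xi_n|)^3$. The $\ell_1$-distance between $(r^{-3}\xi_j^3)_j$ and $\zeta e_n$ is at most $12r+8r=20r$. Consequently, for $\alpha\in\mathcal B$ and real $\gamma\in c_0$,
$$|G(\alpha)-\zeta|\le23r\qquad\text{and}\qquad|DG(\alpha)\gamma-\zeta\gamma_n|\le21r\|\gamma\|.$$
In particular, $G(\alpha)\ne0$ and $G(\alpha)/|G(\alpha)|$ is within $46r$ of $\zeta$. The derivative of $|G|$ at $\alpha$ in the direction $\gamma$ is the real part of $\frac{|G(\alpha)|}{G(\alpha)}DG(\alpha)\gamma$, so it differs from $\gamma_n$ by at most $67r\|\gamma\|\le\|\gamma\|/4$. Thus $\alpha\mapsto|G(\alpha)|-\alpha_n$ is $\frac14$-Lipschitz on $\mathcal B$. Taking the supremum over $\beta$ and $\xi$, so is $\omega_n$.

The function $\omega=\limsup_n\omega_n$ is also $\frac14$-Lipschitz and bounded in modulus by $r/8$. Therefore
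$$\Gamma(\alpha)_n=-\max\{\omega_n(\alpha)-\omega(\alpha),\,0\}-2^{-n}r$$
defines a $\frac12$-Lipschitz mapping of $\mathcal B$ into itself. Let $\alpha$ be its fixed point, and put $\mu=1+r+\omega(\alpha)>1$. Then
$$m_n(\alpha)=1+r+\min\{\omega_n(\alpha),\omega(\alpha)\}-2^{-n}r.$$
So $m_n(\alpha)<\mu$ for every $n$, while $\limsup_nm_n(\alpha)=\mu$. If $\xi\in rB_{\ell_2}$ belongs to no $Z_n$, then for all $\beta\in rB_{c_0}$
$$r^{-3}|g(\alpha+\beta,\xi)|\le(1+2r)(1-4r)+r/8<1.$$
Thus the supremum of $|g|$ on $x_0+rB_X$ is $r^3\mu$, and
\begin{equation}\label{eq:strict}
\sup_{\beta\in rB_{c_0}}|g(\alpha+\beta,\xi)|<r^3\mu\qquad\text{for every }\xi\in rB_{\ell_2}.
\end{equation}

Finally, a point of $x_0+rB_{X''}$ has the form $z=(\alpha+\beta'',\xi)$, with $\beta''\in rB_{\ell_\infty}$ and $\xi\in rB_{\ell_2}$. It is a weak-star limit of points of the convex set $(\alpha+rB_{c_0})\times\{\xi\}$. Lemma~\ref{lem:DG} and \eqref{eq:strict} give $|\ov g(z)|<r^3\mu$, so the supremum is not attained.
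\end{proof}

\end{document}
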